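\documentclass{article}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}

\begin{document}
\title{The Size of Chebyshev Permutation Arrays\\ with Distance at Least Half the Length}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $P(n,d)$ be the largest number of permutations of length $n$ with pairwise Chebyshev distance at least $d$.
Kl{\o}ve, Lin, Tsai and Tzeng proved that $P(d+r,d)$ equals a constant $c_r\le 4^r(2r)!$ once $d$ is large.
The results known today place $c_r$ between $\binom{2r}{r}$ and $4^r$. We show that $c_r=\Theta(4^r)$.
More generally, $P(d+r,d)$ is within an absolute constant factor of $4^r\sqrt{(d-r+1)/d}$ for all $d\ge r\ge1$.
Hence the anticode bound of Tamo and Schwartz is tight up to a constant factor whenever the distance is at least half the length.
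\end{abstract}

\section{Introduction}\label{sec-intro}

In rank modulation for flash memories, data is stored as a permutation, and an error of limited magnitude changes each entry by a small amount.
Codes for such errors are permutation arrays under the Chebyshev distance. They were studied by
Kl{\o}ve, Lin, Tsai and Tzeng \cite{KLTT} and by Tamo and Schwartz \cite{TS}.
The basic quantity is the largest size $P(n,d)$ of an array of length $n$ and minimum distance at least $d$.

It was shown in \cite{KLTT} that, for fixed $r$, the sequence $P(d+r,d)$, $d\ge r$, is nondecreasing and has a constant value $c_r$
from some point $d_r$ on, where
\[c_r\le 4^r(2r)!\qquad\mbox{and}\qquad d_r\le 1+(2r-1)c_r-r.\]
That paper also gives $c_1=3$. Bereg, Haghpanah, Malouf and Sudborough \cite{BHMS} found $c_2=10$ and improved the estimate of $d_r$ in terms of $c_r$.
Further upper bounds on $P(d+r,d)$ are given in \cite{TS} and \cite{BMS}.
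The positions of the $r$ smallest and the $r$ largest entries of the code words form a weakly cross-intersecting system of set pairs, so
an inequality of Tuza \cite{Tuza} gives $c_r\le4^r$.
Recently, Baker, Bereg, Miller and Sudborough \cite{BBMS} proved that $P(2r,r)=\binom{2r}{r}$, and found arrays showing that $c_3\ge36$.
Together these results give
\[\frac{4^r}{\sqrt{\pi r}}\sim\binom{2r}{r}\le c_r\le 4^r .\]

We close the gap of order $\sqrt r$, and we do so for every $d\ge r$. Our main result (Theorem \ref{main}) is that,
for an absolute constant $\gamma>0$,
\[\gamma\, 4^r\sqrt{\frac{d-r+1}{d}}\le P(d+r,d)\le \sqrt2\; 4^r\sqrt{\frac{d-r+1}{d}}\qquad(d\ge r\ge1).\]
The upper bound follows from \cite{TS}, and our contribution is the lower bound. In particular, $c_r$ has order $4^r$, and this order is reached
already at length $3r$.

There are two difficulties. First, we need large systems of set pairs on a ground set of linear size. This is a case of the interval packing problem
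of Engel \cite{Engel}. The construction of Kir\'aly, Nagy, P\'alv\"olgyi and Visontai \cite{KNPV} has $(2-o(1))\binom{2r}{r}$ pairs, which is too few
for our purpose, so we give a recursive construction. Second, a system of set pairs does not by itself give an array, since one of the $r$ smallest and
one of the $r$ largest values may differ by less than $d$. We handle this by extending the ranking of \cite{BBMS} from balanced words to all
words of nonnegative sum. Two unbalanced words then use up the values that are hardest to separate, and they leave a margin which allows the remaining
values to be assigned at random.

\section{Notations}\label{sec-not}

We write $S_n$ for the set of permutations of $\{1,\dots,n\}$. An $(n,d)$ \emph{permutation array} (PA) is a set $C\subseteq S_n$ such that
$\max_p|\pi_p-\sigma_p|\ge d$ for all distinct $\pi,\sigma\in C$. When $n=d+r$ and $d\ge r$, we follow \cite{KLTT} in calling $1,\dots,r$ the
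\emph{smaller potent} and $d+1,\dots,d+r$ the \emph{larger potent} values. Two values can differ by $d$ or more only if there is one of each kind.

A \emph{pattern} of length $N$ is an element $u$ of $\{-,+,*\}^N$, and a \emph{word} is a pattern without stars.
The \emph{size} $\ell(u)$ is the number of signs in $u$, and the \emph{sum} $s(u)$ is the number of plus signs less the number of minus signs.
The \emph{type} of $u$ is $\tau(u)=(\ell(u),s(u))$. Types add under concatenation, and they belong to the group
\[\Gamma=\{(\ell,s)\in\mathbb Z^2\mid \ell\equiv s \pmod 2\}.\]
The \emph{weight} of $u$ is $w(u)=2^{-\ell(u)}$, and the weight $w(F)$ of a set $F$ of patterns is the sum of the weights of its members.
To \emph{pad} a pattern is to append stars to it. This changes neither its type nor its weight.

Two patterns of the same length \emph{clash} if they have opposite signs in some position. A word \emph{matches} a pattern if they do not clash.
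A \emph{packing} is a set of patterns of the same length, any two of which clash. A word matches at most one member of a packing $F$.
Hence $w(F)$ is the probability that a uniformly random word matches some member of $F$, and in particular $w(F)\le1$.

For $L\ge1$, let $\beta(L,s)$ be the probability that a uniformly random word of length $L$ has sum $s$. We use the standard estimates
\begin{equation}\label{bup}
\beta(L,s)\le L^{-1/2}
\end{equation}
and
\begin{equation}\label{blow}
\beta(L,s)\ge \kappa_\alpha L^{-1/2}\quad\mbox{if }(L,s)\in\Gamma\mbox{ and }|s|\le\min\{L,\alpha\sqrt L\},
\end{equation}
where $\kappa_\alpha>0$ depends only on $\alpha$. We also need the following form of Tuza's inequality \cite{Tuza}.

\begin{lemma}\label{tail}
Let $F$ be a packing of length $N\ge 1$ and let $t>0$. The members with $s(u)\ge t$ have total weight at most $e^{-t^2/(2N)}$, and so do the members with
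$s(u)\le -t$.
\end{lemma}
\begin{proof}
Put $\theta=t/N$. Choose a word with independent letters, each equal to $+$ with probability $e^\theta/(2\cosh\theta)$.
If $s(u)\ge t$, this word matches $u$ with probability
\[w(u)\,e^{\theta s(u)}(\cosh\theta)^{-\ell(u)}\ge w(u)\,e^{\theta t-N\theta^2/2}=w(u)\,e^{t^2/(2N)}.\]
These events are disjoint. The second claim follows by symmetry.
\end{proof}

Suppose that $u$ has $a$ minus signs and $b$ plus signs. A \emph{ranking} of $u$ numbers the minus signs $1,\dots,a$ and the plus signs $1,\dots,b$,
each in some order. For real $t\ge0$, two ranked patterns \emph{$t$-clash} if there is a position where one of them has a minus sign of rank $i$,
the other has a plus sign of rank $j$, and $i\le j+t$.

\begin{lemma}\label{toPA}
Let $d\ge r$. If there are $M$ ranked patterns of length $d+r$ and type $(2r,0)$, any two of which $0$-clash, then $P(d+r,d)\ge M$.
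\end{lemma}
\begin{proof}
In each pattern, replace the minus sign of rank $i$ by $i$, the plus sign of rank $j$ by $d+j$, and the stars by $r+1,\dots,d$ in any order.
A $0$-clash becomes a difference $d+j-i\ge d$.
\end{proof}

\section{Constructions}\label{sec-const}

We first rank the words of nonnegative sum. We then construct packings of constant weight in which all members have the same type.
In the last subsection the two are combined into a PA.

\subsection{An explicit ranking}

Let $x$ be a word of length $L$. Let $X_q$ be the sum of its first $q$ letters, with $X_0=0$, and call $H_q=\max\{X_{q-1},X_q\}$ the \emph{level} of
position $q$. Rank the signs of each kind by increasing level. Within a level, take the minus signs from left to right and the plus signs from
right to left.

For words of sum zero this is the ranking used in \cite{BBMS}. The choice of the position $p$ in the proof below is also theirs.
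A similar ordering of the steps of a path underlies the lexical matchings of Kierstead and Trotter \cite{KT}.
The point for us is that words of different sums can be used together.

\begin{theorem}\label{rank}
With this ranking, any two distinct words of length $L$ with nonnegative sums $0$-clash.
\end{theorem}
\begin{proof}
Let $s(x)\ge0$. The positions of level $H$ are the steps at which $X_0,\dots,X_L$ moves between $H-1$ and $H$, so their signs alternate.
Since $X_L\ge X_0$, every level contains at least as many plus signs as minus signs. For a position $p$, put
\[I_p(x)=\{q<p\mid H_q\le X_{p-1}\}\cup\{q>p\mid H_q\le X_p\}.\]

Suppose that $x_p$ is a minus sign of rank $i$. Then $I_p(x)$ consists of all positions of level below $H_p$ and the positions of level $H_p$ to the left
of $p$. So it contains exactly $i-1$ minus signs. The signs of level $H_p$ to the left of $p$, if any, alternate and end with a plus.
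Hence $I_p(x)$ contains at least $i-1$ plus signs, and
\begin{equation}\label{Iminus}
|I_p(x)|\ge 2i-2.
\end{equation}

Suppose instead that $x_p$ is a plus sign of rank $j$. Then $I_p(x)$ consists of all positions of level below $H_p$ and the positions of level $H_p$ to the
right of $p$. So it contains exactly $j-1$ plus signs. Its minus signs can outnumber its plus signs only on level $H_p$, and there by at most one. Hence
\begin{equation}\label{Iplus}
|I_p(x)|\le 2j-1.
\end{equation}

Now let $x\ne x'$ have nonnegative sums, and put $D_q=X'_q-X_q$. These numbers are even, they are not all zero, and $D_0=0$.
After exchanging $x$ and $x'$ if necessary, their maximum is positive. Let $p$ be the first index where it is attained.
Then $x_p=-$ and $x'_p=+$. Moreover, $D_q\le D_p-2=D_{p-1}$ for $q<p$, and $D_q\le D_p$ for $q\ge p$. It follows that
\begin{align*}
H'_q-X'_{p-1}&\le H_q-X_{p-1}&&\mbox{for }q<p,\\
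H'_q-X'_{p}&\le H_q-X_{p}&&\mbox{for }q>p.
\end{align*}
Thus $I_p(x)\subseteq I_p(x')$. If $i$ and $j$ are the ranks of position $p$ in $x$ and $x'$, then (\ref{Iminus}) and (\ref{Iplus}) give
$2i-2\le 2j-1$, that is, $i\le j$.
\end{proof}

\begin{example}
The words $(-,-,+,+)$ and $(+,-,+,+)$ have ranks $(2,1,1,2)$ and $(2,1,1,3)$. They differ only in the first position, where both ranks are $2$.
\end{example}

\subsection{Two auxiliary constructions}

The first construction gives a set of large weight in which two members either clash or have well separated types.
It rests on the familiar parity argument for sliding puzzles.

\begin{lemma}\label{parity}
Let $F$ be a packing of length $N$, let $f:F\to\mathbb R$, let $\delta\ge0$, and let $k\ge2$ be an integer. Suppose that $w(F)\ge1-1/(4k)$ and that
\[w(\{v\in F\mid |f(v)-y|\le\delta\})\le\frac1{2k^2}\quad\mbox{for all }y\in\mathbb R.\]
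Then there is a set $G$ of patterns of length $kN$, with $w(G)\ge k/4$, which has the following property.
If $u,u'\in G$ are distinct and do not clash, then
\[\tau(u)-\tau(u')=\tau(v)-\tau(v')\]
for some $v,v'\in F$ with $|f(v)-f(v')|>\delta$.
\end{lemma}
\begin{proof}
Consider the concatenations $u=v_1v_2\cdots v_k$ in which one block $v_j$, the \emph{hole}, consists of $N$ stars, and the other blocks are members of $F$
whose $f$-values differ pairwise by more than $\delta$. The all-star pattern has weight $1$, so by the hypothesis on $f$ it is not in $F$.
Hence $u$ determines $j$. For fixed $j$, choose $k-1$ independent uniformly random words of length $N$. The union bound shows that the patterns
with hole $j$ have total weight at least
\[1-\frac{k-1}{4k}-\binom{k-1}{2}\frac1{2k^2}\ge\frac12.\]
So all the patterns together have weight at least $k/2$.

Give the hole the value $f(v_j)=-\infty$. Call $u$ even or odd according to the number of inversions in the sequence $f(v_1),\dots,f(v_k)$, whose terms
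are distinct. Let $G$ be the heavier of the two parity classes. Then $w(G)\ge k/4$.

Let $u,u'\in G$ be distinct and not clash, and let their holes be $j$ and $j'$. Since $F$ is a packing, $v_i=v'_i$ for all $i\notin\{j,j'\}$.
In particular $j\ne j'$. Put $v=v_{j'}$ and $v'=v'_j$, so that $\tau(u)-\tau(u')=\tau(v)-\tau(v')$.
Suppose that $|f(v)-f(v')|\le\delta$. For $i\notin\{j,j'\}$ we have $|f(v_i)-f(v)|>\delta$, so $f(v)$ and $f(v')$ lie on the same side of $f(v_i)$.
The sequence of $u'$ is therefore ordered in the same way as the sequence of $u$ with its terms $j$ and $j'$ transposed.
Then $u$ and $u'$ have different parities, a contradiction.
\end{proof}

The second construction spreads weight evenly over many types. Let $T=2^k$ and $L\ge2T$. Read the first $k$ letters of a word as the binary expansion of
an integer $j$ with $0\le j<T$, and let $s_j$ be the sum of these $k$ letters. Let $E(L,T)$ be the set of all patterns which consist, for some $j$,
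of a word of length $L-j$ beginning with the expansion of $j$, followed by $j$ stars.
Every word of length $L$ matches exactly one of them, so $E(L,T)$ is a packing of length $L$ and weight $1$.
For $0\le j<T$, its members of type $(L-j,s)$ have total weight
\begin{equation}\label{spread}
\frac{\beta(L-j-k,\;s-s_j)}{T},\qquad\mbox{where }\frac L4\le L-j-k\le L\mbox{ and }|s_j|\le k.
\end{equation}

\subsection{A recursive construction of packings}

\begin{theorem}\label{pack}
There is an absolute constant $K$ with the following property. For every $(\ell,s)\in\Gamma$ with $\ell\ge0$ and $|s|\le\sqrt\ell$,
there is a packing of length $2\ell$ and weight at least $1/K$ whose members all have type $(\ell,s)$.
\end{theorem}

Remark. The words of type $(\ell,s)$ alone have weight of order $\ell^{-1/2}$. The proof takes shorter packings of weight $1/K$ and builds from them
a longer one of weight about $K^{-39/40}$, up to powers of $\log K$. For large $K$ this gain pays for all constant factors lost on the way.

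\begin{proof}
Let $\lambda$ be a sufficiently large power of $2$, and put
\[m=2^\lambda,\qquad K=m^{20}.\]
None of the conditions on $\lambda$ below depends on $\ell$ or $s$, and the constants implied by $O$ and $\Omega$ are absolute.

We use induction on $\ell$. For $\ell=0$ take the empty pattern. For $1\le\ell\le m^{39}$ take all words of type $(\ell,s)$, padded to length $2\ell$.
By (\ref{blow}) their weight is at least $\kappa_1m^{-39/2}\ge1/K$.

Let $\ell>m^{39}$. Choose a power of two $h\ge1$ with
\begin{equation}\label{hdef}
128\lambda^6m^{35}h^2\le\ell<512\lambda^6m^{35}h^2,
\end{equation}
and put
\[B=\lambda^2m^{10}h,\qquad N=128m^{15}B^2=128\lambda^4m^{35}h^2.\]
Then $N$ is a power of $2$ and $\lambda^2N\le\ell$.

\medskip\noindent\emph{Step 1: packings with types in a given coset.}
The subgroup $\Lambda=2h^2\mathbb Z\times2h\mathbb Z$ has index $2h^3$ in $\Gamma$. Each coset $g\in\Gamma/\Lambda$ contains a pair $(\ell',s')$ with
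$h^2\le\ell'<3h^2$ and $|s'|\le h\le\sqrt{\ell'}$. Since $3h^2<\ell$, induction and padding give a packing $Q_g$ of length $6h^2$ and weight at least $1/K$
whose members have their type in $g$.

Fix $g$, put $M=20\lambda K$, and consider a word $x_1x_2\cdots x_M$ made of $M$ blocks of length $6h^2$. Look for the first $i$ such that $x_i$ matches
a member $v$ of $Q_{g-\tau(x_1\cdots x_{i-1})}$. If there is one, output the pattern $x_1\cdots x_{i-1}v$, padded to length $6h^2M$.
Let $R_g$ be the set of all outputs. Their types lie in $g$. A word produces a given output if and only if it matches that output.
Hence $R_g$ is a packing, and its weight is the probability that a uniformly random word produces an output. Therefore
\[w(R_g)\ge1-(1-1/K)^M\ge1-e^{-20\lambda}\ge1-m^{-20}.\]

\medskip\noindent\emph{Step 2: a packing with types spread over $\Lambda$.}
Put $T=m^{20}h^2$ and
\[A=\{eu\mid e\in E(2T,T),\ u\in R_{\Lambda-\tau(e)}\}.\]
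This is a packing of weight at least $1-m^{-20}$, and its types lie in $\Lambda$.
By (\ref{bup}) and (\ref{spread}), each type has weight at most $\sqrt2\,T^{-3/2}$ in $E(2T,T)$.
If $\tau(eu)$ is prescribed, then $u$ determines $\tau(e)$. So each type has weight at most
\begin{equation}\label{atom}
\sqrt2\,T^{-3/2}\sum_{g}w(R_g)\le\sqrt2\,T^{-3/2}\cdot 2h^3\le3m^{-30}
\end{equation}
in $A$.

The packings $A$ and $R_g$ have length at most $122\lambda m^{20}h^2\le B^2$. Delete from each of them the members with $|s(u)|>B$.
By Lemma \ref{tail}, each packing loses weight at most $2e^{-\lambda^3/244}\le m^{-20}$. Then pad to length $B^2$.
From now on, $A$ and $R_g$ denote the resulting packings. They have weight at least $1-2m^{-20}$, and their members satisfy
\[0\le\ell(u)\le B^2,\qquad |s(u)|\le B.\]

\medskip\noindent\emph{Step 3: four sets of large weight.}
We define sets $G_0,\dots,G_3$. In each case, $(\Delta\ell,\Delta s)$ stands for the difference of the types of any two distinct members that do not clash.

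\begin{itemize}
\item Let $G_0=\bigcup_gR_g$. It has length $B^2$ and weight at least $h^3$. As each $R_g$ is a packing,
\[(\Delta\ell,\Delta s)\notin\Lambda,\qquad|\Delta\ell|\le B^2,\qquad|\Delta s|\le2B.\]

\item Apply Lemma \ref{parity} to $A$, with $f(v)=\ell(v)+\sqrt2\,s(v)$, $\delta=0$ and $k=m^{15}/4$.
The value of $f$ determines the type, so the hypothesis on $f$ follows from (\ref{atom}).
We get a set $G_1$ of length $m^{15}B^2/4$ and weight at least $m^{15}/16$, with
\[(\Delta\ell,\Delta s)\in\Lambda\setminus\{(0,0)\},\qquad|\Delta\ell|\le B^2,\qquad|\Delta s|\le2B.\]

\item Apply Lemma \ref{parity} to the set of all words of length $100m^{12}B^2$, with $f(v)=s(v)$, $\delta=4B$ and $k=m^3$.
A closed interval of length $8B$ contains at most $4B+1\le5B$ possible sums. By (\ref{bup}) they have total weight at most
$5B/(10m^6B)=1/(2k^2)$, as required.
We get a set $G_2$ of length $100m^{15}B^2$ and weight at least $m^3/4$, with
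\[\Delta\ell=0,\qquad|\Delta s|>4B.\]

\item Let $G_3$ consist of all words of length $3jB^2$, for $1\le j\le m^{15}$, padded to length $3m^{15}B^2$. It has weight $m^{15}$, and
\[|\Delta\ell|\ge3B^2.\]
\end{itemize}

Let $G$ be the set of all concatenations $u_0u_1u_2u_3$ with $u_i\in G_i$. Its length is less than $N$, and
\[w(G)\ge m^{33}h^3/64.\]
We claim that the members of $G$ of any one type form a packing. Suppose that $u_0u_1u_2u_3$ and $u'_0u'_1u'_2u'_3$ have the same type and do not clash.
The first three parts contribute at most $2B^2$ to the difference in size, so $u_3=u'_3$.
The first two parts contribute at most $4B$ to the difference in sum, so $u_2=u'_2$.
Now $\tau(u_0)-\tau(u'_0)=\tau(u'_1)-\tau(u_1)\in\Lambda$, so $u_0=u'_0$.
Finally $\tau(u_1)=\tau(u'_1)$, so $u_1=u'_1$. This proves the claim.

\medskip\noindent\emph{Step 4: reaching the prescribed type.}
At most $N$ sizes occur in $G$. By Lemma \ref{tail}, applied to each type separately, the members of $G$ with $|s(u)|>\lambda\sqrt N$ have total weight at most
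\[N\sum_{|t|>\lambda\sqrt N}e^{-t^2/(2N)}\le Ne^{-\lambda^2/4}\sum_{t\in\mathbb Z}e^{-t^2/(4N)}
=O\bigl(e^{-\lambda^2/4}\lambda^6m^{105/2}h^3\bigr).\]
Since $m=2^\lambda$, this is less than $w(G)/2$ for large $\lambda$. Let $G'$ be the set of the other members, so that $|s(u)|\le\sqrt\ell$ for $u\in G'$. Put
\[F=\{ue\mid u\in G',\ e\in E(\ell,N),\ \tau(u)+\tau(e)=(\ell,s)\}.\]
Let $ue$ and $u'e'$ be distinct members of $F$. If $e\ne e'$, then $e$ and $e'$ clash. If $e=e'$, then $u$ and $u'$ have the same type, and they clash by
Step 3. So $F$ is a packing. Its length is less than $N+\ell\le2\ell$, and we pad it to length $2\ell$.

Fix $u\in G'$. The patterns $e$ with $ue\in F$ are the members of $E(\ell,N)$ of type $(\ell-j,s-s(u))\in\Gamma$, where $j=\ell(u)<N$. We have
\[|s-s(u)-s_j|\le2\sqrt\ell+\log_2N\le3\sqrt\ell\le\ell/4.\]
By (\ref{spread}) and (\ref{blow}), these patterns $e$ have total weight at least $\kappa_6/(N\sqrt\ell)$. Using (\ref{hdef}), we conclude that
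\[w(F)\ge\frac{m^{33}h^3}{128}\cdot\frac{\kappa_6}{N\sqrt\ell}=\Omega\bigl(\lambda^{-7}m^{-39/2}\bigr).\]
For large $\lambda$ this is at least $m^{-20}=1/K$, which completes the induction.
\end{proof}

\subsection{From packings to permutation arrays}

A random order of the positions gives a packing a ranking with a small error. We use the Dvoretzky--Kiefer--Wolfowitz inequality in the form proved by
Massart \cite{Massart}: if $U_1,\dots,U_a$ are independent and uniform on $[0,1]$, then for $t>0$,
\begin{equation}\label{dkw}
\Pr\Bigl(\sup_{0\le y\le1}\bigl|\#\{i\mid U_i\le y\}-ay\bigr|>t\Bigr)\le2e^{-2t^2/a}.
\end{equation}

\begin{lemma}\label{random}
Let $F$ be a packing whose members have type $(\ell,s)$, where $|s|\le\sqrt\ell$. Then at least half of its members can be ranked so that any two of them
$4\sqrt\ell$-clash.
\end{lemma}
\begin{proof}
We may assume that $\ell\ge1$. Each member has $a=(\ell-s)/2$ minus signs and $b=(\ell+s)/2$ plus signs.
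Give the positions $p$ independent uniform values $U_p\in[0,1]$. In each member, rank the signs of each kind by increasing $U_p$.
Call a member \emph{good} if
\[|i-aU_p|\le\tfrac32\sqrt\ell\qquad\mbox{and}\qquad|j-bU_q|\le\tfrac32\sqrt\ell\]
whenever it has a minus sign of rank $i$ at $p$, respectively a plus sign of rank $j$ at $q$.
By (\ref{dkw}), a given member is good with probability at least $1-4e^{-9/2}>1/2$. Fix distinct values $U_p$ for which at least half of the members are good.
Two good members clash at some position $p$. The ranks $i$ of the minus sign and $j$ of the plus sign at $p$ satisfy
\[i-j\le(a-b)U_p+3\sqrt\ell\le4\sqrt\ell.\qedhere\]
\end{proof}

Now let $d\ge r\ge 1$. Let $\ell$ be the largest even integer not exceeding $\min\{r,d-r\}$, and put $L=r-\ell/2$.
For each even $s$ with $|s|\le\sqrt\ell$, Theorem \ref{pack} and Lemma \ref{random} give a set $F_s$ of at least $2^\ell/(2K)$ ranked patterns of
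length $2\ell$ and type $(\ell,s)$, any two of which $4\sqrt\ell$-clash.

Let $C$ be the set of all concatenations $xyz$, where $x$ and $z$ are words of length $L$ and
\begin{equation}\label{Cdef}
s(x)\ge4\sqrt\ell,\qquad|s(x)+s(z)|\le\sqrt\ell,\qquad y\in F_{-s(x)-s(z)}.
\end{equation}
These patterns have type $(2r,0)$ and length $2r+\ell\le d+r$. We pad them to length $d+r$.
By (\ref{Cdef}) we have $s(z)\le0$, so the word $\bar z$ obtained by reversing every sign of $z$ has nonnegative sum.
Suppose that $x$ has $a$ minus signs and $b$ plus signs. We rank $xyz$ as follows.
\begin{enumerate}
\item The signs of $x$ get their ranks from Theorem \ref{rank}.
\item In $y$, the ranks of the minus signs are increased by $a$, and those of the plus signs by $b$.
\item A position of $z$ gets rank $r+1-i$, where $i$ is its rank in $\bar z$ from Theorem \ref{rank}.
\end{enumerate}
For each kind of sign, $x$ gets the lowest ranks, $y$ the next ones and $z$ the highest, and each of $1,\dots,r$ is used once.

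\begin{theorem}\label{lower}
Any two distinct members of $C$ $0$-clash. Moreover, there is an absolute constant $\gamma>0$ such that, for all $d\ge r\ge1$,
\[P(d+r,d)\ge\gamma\,4^r\sqrt{\frac{d-r+1}{d}}.\]
\end{theorem}
\begin{proof}
Let $xyz$ and $x'y'z'$ be distinct members of $C$. If $x\ne x'$, they $0$-clash by Theorem \ref{rank}.

If $z\ne z'$, the same theorem gives a position where, say, $\bar z$ has a minus sign of rank $i$ and $\bar z'$ has a plus sign of rank $j\ge i$.
There $z'$ has a minus sign of rank $r+1-j$, and $z$ has a plus sign of rank $r+1-i\ge r+1-j$. This is a $0$-clash.

If $x=x'$ and $z=z'$, then $y$ and $y'$ are distinct members of the same set $F_s$. In some position they have a minus sign of rank $i$ and a plus sign
of rank $j$ with $i\le j+4\sqrt\ell$. Since $b-a=s(x)\ge4\sqrt\ell$, the new ranks satisfy $i+a\le j+b$.

By Lemma \ref{toPA}, $P(d+r,d)\ge|C|$. For $r<200$, the stated bound follows from $P(d+r,d)\ge1$ if $\gamma\le4^{-200}$.
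So let $r\ge200$. Then $100\le L\le r$ and $\ell\le2L$.
We count only the members of $C$ with $6\sqrt L\le s(x)\le8\sqrt L$, a condition which implies $s(x)\ge4\sqrt\ell$.
There are at least $\sqrt L/2$ such values of $s(x)$ with the parity of $L$, and at least $\sqrt{\ell+1}/2$ even values of $s(x)+s(z)$ allowed by (\ref{Cdef}).
For every choice of the two values, $|s(x)|$ and $|s(z)|$ are at most $10\sqrt L\le L$. Hence (\ref{blow}) gives
\[|C|\ge\frac{\sqrt L}{2}\cdot\frac{\sqrt{\ell+1}}{2}\cdot\Bigl(\frac{\kappa_{10}2^L}{\sqrt L}\Bigr)^2\cdot\frac{2^\ell}{2K}
=\frac{\kappa_{10}^2}{8K}\,4^r\sqrt{\frac{\ell+1}{L}}.\]
Finally,
\[\frac{\ell+1}{L}\ge\frac{\min\{r,d-r\}+1}{2r}\ge\frac{d-r+1}{2d}.\qedhere\]
\end{proof}

\section{Bounds on $P(n,d)$}\label{sec-bounds}

\subsection{The order of $P(d+r,d)$}

For $d\ge r$, the anticode bound of Tamo and Schwartz \cite{TS} can be written as $P(d+r,d)\le U(d,r)$, where
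\[U(d,r)=\binom{d+r}{\lfloor(d+r)/2\rfloor}\Big/\binom{d-r}{\lfloor(d-r)/2\rfloor}.\]
We include a short proof of it with our main result.

\begin{theorem}\label{main}
There is an absolute constant $\gamma>0$ such that, for all $d\ge r\ge1$,
\[\gamma\,4^r\sqrt{\frac{d-r+1}{d}}\le P(d+r,d)\le U(d,r)\le\sqrt2\;4^r\sqrt{\frac{d-r+1}{d}}.\]
Moreover, $P(d+r,d)\le4^r$.
\end{theorem}
\begin{proof}
The first inequality is Theorem \ref{lower}. In a $(d+r,d)$ PA, replace the smaller potent values by $-$, the larger potent values by $+$,
and the other values by $*$. The patterns of any two code words clash. We get a packing whose members have weight $4^{-r}$, so there are at most $4^r$
code words. Each pattern is matched by exactly $\binom{d-r}{\lfloor(d-r)/2\rfloor}$ words with $\lfloor(d+r)/2\rfloor$ plus signs, and no word matches two of
the patterns. This gives the second inequality. The third follows from the standard estimate
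\[\frac{2^k}{\sqrt{2(k+1)}}\le\binom{k}{\lfloor k/2\rfloor}\le\frac{2^k}{\sqrt{k+1}}\qquad(k\ge0).\qedhere\]
\end{proof}

\subsection{The constants $c_r$ and $d_r$}

Let $d_r$ be the least $d\ge r$ with $P(d+r,d)=c_r$.

\begin{corollary}\label{cor}
For all $r\ge1$,
\[\gamma\,4^r\le c_r\le4^r\qquad\mbox{and}\qquad P(3r,2r)\ge\frac{\gamma}{\sqrt2}\,c_r.\]
Furthermore,
\[\Bigl(1+\frac{\gamma^2}{2}\Bigr)r-1\le d_r\le r2^{r+1}-r.\]
\end{corollary}
\begin{proof}
For the first line, let $d\to\infty$ in Theorem \ref{main}, and then take $d=2r$.
Taking $d=d_r$ gives $\gamma^2\le2(d_r-r+1)/d_r$. Since $d_r\ge r$, the lower bound on $d_r$ follows.

For the upper bound, let $d+r>r2^{r+1}$ and take a largest $(d+r,d)$ PA. Since $4^r\binom{2r}{2}<\binom{d+r}{2}$, there are two positions such that no
code word has potent values in both. Replace the values that are not potent by stars, and merge these two positions into one, keeping the potent value
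if there is one. Decrease the larger potent values by one, and fill the remaining stars with $r+1,\dots,d-1$.
The result is a $(d-1+r,d-1)$ PA of the same size. Since $P(d+r,d)$ is nondecreasing for $d\ge r$ \cite{KLTT}, it is constant for $d\ge r2^{r+1}-r$.
\end{proof}

Remark. The upper bound on $d_r$ is included for completeness. It is essentially the criterion of \cite{BHMS} combined with $c_r\le4^r$.

\section{Conclusion}\label{sec-concl}

We have determined $P(n,d)$ up to an absolute constant factor for all $n/2\le d<n$. In particular, the limit $c_r$ of \cite{KLTT} has order $4^r$,
which exceeds $\binom{2r}{r}$ by a factor of order $\sqrt r$.
Our constant $\gamma$ is extremely small, so the construction does not improve the tables for short lengths.
We have not been able to decide whether $c_r/4^r$ tends to $1$, or whether it converges at all.
The growth of $d_r$ also remains open, and our method does not cover distances below $n/2$.

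\end{document}
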